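\documentclass[journal,letterpaper,final,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\title{Polarization at a speed independent of the input alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\bs{\mathbf{s}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\begin{document}
\maketitle

\begin{abstract}
\c Sa\c so\u glu, Telatar and Ar{\i}kan polarized channels with $q$ inputs
by modular addition when $q$ is prime, and by randomized transformations in
general. It is shown here that for every $q$ a single fixed operation polarizes
all channels, with bounds on the gap to capacity and the error probability that
depend neither on the channel nor on $q$. For large $q$ almost every quasigroup
operation has this property. One step changes a symmetric capacity $I$ by at
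least $(1-o(1))I(1-I)$, where the constant $1$ is best possible, and the scaling
exponent is at most $3.75$. No quasigroup can improve on the exponent of the
erasure channel, which is about $3.63$. It is also shown that the original group
transformation has a uniformly bounded scaling exponent over the non-Abelian
finite simple groups. Additive operations, in contrast, need block-length
$\exp(\Omega(\sqrt{\log q}))$ before they polarize.
\end{abstract}
\begin{IEEEkeywords}
Channel polarization, finite simple groups, Latin squares, polar codes,
scaling exponent.
\end{IEEEkeywords}

\section{Polarization}
\label{sec:review}

Ar{\i}kan's polar codes~\cite{Arikan} achieve the symmetric capacity of
binary-input memoryless channels. At large block-length $N$ their error
probability is below $2^{-N^\beta}$, for any $\beta<1/2$~\cite{AT}.
\c Sa\c so\u glu, Telatar and Ar{\i}kan~\cite{STA} carried both facts over to
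channels with $q$ inputs. They used addition modulo $q$ when $q$ is prime, and a
transformation drawn at random at each step for general $q$. In their theorems
the required block-length depends on the channel and on $q$.

The purpose of this paper is to remove both dependences with one fixed
transformation, and to come close to the best possible speed. We first recall
the construction.

Let $W:\cX\to\cY$ be a channel with finite alphabets, a uniformly distributed
input $X$ and output $Y$. Let $q=|\cX|$. Entropies are in nats, and we write
$$
L=\ln q,\qquad H(W)=H(X|Y),\qquad D(W)=L-H(W),\qquad I(W)=D(W)/L .
$$
Thus $I(W)\in[0,1]$ is the symmetric capacity in $q$-ary units. Let $*$ be a
\emph{quasigroup} operation on $\cX$, that is, one whose table is a Latin square.
Two independent uses of $W$ are combined through
\begin{equation}
\label{eq:combine}
X_1=U_1*U_2,\qquad X_2=U_2,
\end{equation}
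with $U_1,U_2$ independent and uniform. The channel from $U_1$ to $(Y_1,Y_2)$ is
$W^-$, and the channel from $U_2$ to $(Y_1,Y_2,U_1)$ is $W^+$. Solving
\eqref{eq:combine} gives $U_1=X_1\circ X_2$ for another quasigroup operation
$\circ$. The pairs $(X_1,Y_1)$ and $(X_2,Y_2)$ are independent copies of $(X,Y)$,
and
$$
H(W^-)=H(X_1\circ X_2|Y_1,Y_2)\geq H(W),\qquad H(W^-)+H(W^+)=2H(W).
$$

After $n$ steps there are $N=2^n$ channels $W^\bs$, $\bs\in\{+,-\}^n$. A polar
code of rate $R$ sends data through $RN$ of them and freezes the other inputs.
Let $p(W)$ be the maximum-likelihood error probability for one use of $W$. For a
suitable choice of the frozen symbols, the block error probability $P_e$ of
successive cancellation decoding is at most the sum of $p(W^\bs)$ over the data
channels.

We look for three bounds, each valid for every $W$ and every $N=2^n$. The first
is
\begin{equation}
\label{eq:polar}
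\frac{\#\{\bs\in\{+,-\}^n\colon I(W^\bs)\in(\delta,1-\delta)\}}{N}
\leq \frac2\delta\,N^{-1/\mu}\qquad\text{for all }\delta>0.
\end{equation}
The other two assert that there are polar codes with
\begin{equation}
\label{eq:scaling}
R\geq I(W)-CN^{-1/\mu},\qquad P_e\leq 1/N,
\end{equation}
and, for each $0<\beta<1/2$ and some $c_\beta>0$, polar codes with
\begin{equation}
\label{eq:error}
R\geq I(W)-C_\beta N^{-c_\beta},\qquad P_e\leq 2^{-N^\beta}.
\end{equation}
The number $\mu$ bounds the \emph{scaling exponent}. The conclusions
of~\cite{STA} are the qualitative forms of \eqref{eq:polar} and \eqref{eq:error}.

Much has been learned since~\cite{STA}. \c Sa\c so\u glu~\cite{Sasoglu} found a
fixed polarizing quasigroup of every order, Mori and Tanaka~\cite{MT} treated
finite fields, and Nasser and Telatar~\cite{NT} and Nasser~\cite{Nasser}
determined which operations polarize. For addition modulo a prime, Guruswami and
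Velingker~\cite{GV} proved
\begin{equation}
\label{eq:gain}
I(W)-I(W^-)\geq\alpha\, I(W)\bigl(1-I(W)\bigr)
\end{equation}
and deduced a finite scaling exponent; see also~\cite{GB,BGNRS}. Their $\alpha$
tends to zero with $q$, and their exponent tends to infinity. For $q=2$ the
exponent is known to be at most $4.63$~\cite{WLVG}. Exponents near $2$ have been
reached by combining many channels at each step, with Reed--Solomon kernels on
erasure channels~\cite{PU} and with kernels that vary from step to step on
general channels~\cite{WD}. We keep the two-channel step \eqref{eq:combine}. On
the circle group this step is known to be slow, and the question of faster
transformations is raised in~\cite{SGKW}.

Our main result, Theorem~\ref{thm:main}, is that almost every quasigroup of large
order satisfies \eqref{eq:gain} with $\alpha=1-o(1)$, and satisfies
\eqref{eq:polar}--\eqref{eq:error} with $\mu=3.75$ and constants independent of
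$q$. No quasigroup allows $\alpha>1$. Theorem~\ref{thm:group} gives an absolute
$\mu$ for an explicit family, namely the group transformation of~\cite{STA} over
any non-Abelian simple group.

Both theorems use the following lemma, which adapts the arguments
of~\cite{AT,MHU} and keeps track of the constants.

\begin{lemma}
\label{lem:rate}
Let $B_1,B_2,\dots$ be independent and uniform on $\{+,-\}$, and let $I_n$ and
$T_n$ be $[0,1]$-valued functions of $B_1,\dots,B_n$. Suppose that for some
$\lambda\in(3/4,1)$ and $K\geq1$:
\begin{itemize}
\item[] (i.1) $\{I_n\}$ is a martingale.
\item[] (i.2) $E[I_n(1-I_n)]\leq\lambda^n$ for all $n$.
\item[] (t.1) $T_{n+1}\leq T_n^2$ if $B_{n+1}=+$, and $T_{n+1}\leq2T_n$ if
$B_{n+1}=-$.
\item[] (t.2) $T_{n+1}^4\leq K(1-I_n)$ if $B_{n+1}=+$.
\end{itemize}
Let $\mu>0$ satisfy $2^{-1/\mu}>\lambda$, and let $r>0$ and $0<\beta<1/2$. Then,
with $N=2^n$,
\begin{align}
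\label{eq:rate1}
\Pr(T_n\leq N^{-r})&\geq I_0-C'KN^{-1/\mu},\\
\label{eq:rate2}
\Pr(T_n\leq N^{-1}2^{-N^\beta})&\geq I_0-C''KN^{-c},
\end{align}
where $C'$ depends only on $\lambda,\mu,r$, and $C''$ and $c>0$ only on
$\lambda,\mu,\beta$.
\end{lemma}

\begin{proof}
Choose $a\in(0,1/4]$ with $\lambda2^{ra}\leq2^{-1/\mu}$, and then
$\kappa\in(0,1/2]$ with $2^a+\kappa^a\leq3/2$. Put $\eta=\kappa^8/K$ and
$G_n=\{I_n>1-\eta\}$. By (i.2), $E[I_n;G_n^c]\leq\lambda^n/\eta$. With (i.1) this
gives
$$
\Pr(G_n)\geq I_0-\lambda^n/\eta,\qquad
\Pr(G_n^c\cap G_{n+1})\leq2E[I_{n+1};G_n^c]\leq2\lambda^n/\eta .
$$
On $G_n$, a plus step gives $T_{n+1}\leq\min\{T_n^2,\kappa^2\}\leq\kappa T_n$.
Hence
$$
E[T_{n+1}^a;G_{n+1}]\leq\tfrac34E[T_n^a;G_n]+2\lambda^n/\eta .
$$
As $\lambda>3/4$, it follows that $E[T_n^a;G_n]$ is at most a constant times
$K\lambda^n$. Markov's inequality now gives \eqref{eq:rate1}.

For \eqref{eq:rate2}, let $n\geq1$, $\gamma=1/2-\beta$ and
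$m=\lceil\gamma n\rceil$. By \eqref{eq:rate1} with $r=2/\gamma$, the event
$T_m\leq2^{-2n}$ has probability at least $I_0-C'KN^{-\gamma/\mu}$. On this event
the quantity $\log_2(1/T_t)-(n-t)$ is at least $n+1$ at $t=m$. By (t.1), up to
time $n$ it does not decrease at a minus step and at least doubles at a plus
step. Since $(1-\gamma)/2>\beta$, Hoeffding's inequality shows that the last
$n-m$ steps include $\beta n$ plus steps, except with probability exponentially
small in $n$. When they do, $\log_2(1/T_n)\geq(n+1)N^\beta\geq n+N^\beta$.
\end{proof}

\section{Uniform polarization for $q$-ary input channels}
\label{sec:q-ary}

The bounds on the Bhattacharyya parameter in~\cite{STA} lose a factor $q$ at each
minus step, so we use a different parameter. It is modelled on Forney's
reliability-weighted decisions~\cite{Forney} and on the min-sum rule. A
\emph{decision rule} assigns to each output $y$ an estimate $\hat x(y)$ and a
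confidence $\ell(y)\geq0$. Its \emph{score} $\Lambda$ is $\ell(Y)$ if
$\hat x(Y)=X$, and $-\ell(Y)$ otherwise. Define
$$
T(W)=\inf E[e^{-\Lambda}]\in[0,1],
$$
the infimum being over all decision rules.

\begin{proposition}
\label{prop:T}
For every quasigroup and every channel,
$$
p(W)\leq T(W)\leq2\sqrt{p(W)},\qquad T(W^-)\leq2T(W),\qquad T(W^+)\leq T(W)^2 .
$$
\end{proposition}

\begin{proof}
The lower bound holds because $e^{-\Lambda}\geq1$ whenever the estimate is wrong.
For the upper bound, take the maximum-likelihood estimate, and let $t$ be its
error probability given $Y=y$. Then
$\inf_{\ell\geq0}[(1-t)e^{-\ell}+te^\ell]\leq2\sqrt t$, and Jensen's inequality
applies.

Now apply one rule to $Y_1$ and to $Y_2$, obtaining independent scores
$\Lambda_1,\Lambda_2$. For $W^-$, output $\hat x_1\circ\hat x_2$ with confidence
$\min\{\ell_1,\ell_2\}$. The score is at least $\min\{\Lambda_1,\Lambda_2\}$,
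which gives $T(W^-)\leq2T(W)$.

For $W^+$ the receiver knows $U_1$. So $\hat x_1$ yields an estimate of $U_2$,
which is correct exactly when $\hat x_1$ is. If this estimate equals $\hat x_2$,
output it with confidence $\ell_1+\ell_2$. Otherwise output the more confident of
the two, with confidence $|\ell_1-\ell_2|$. In every case the score is at least
$\Lambda_1+\Lambda_2$, which gives $T(W^+)\leq T(W)^2$.
\end{proof}

From now on $I_n=I(W^{B_1\cdots B_n})$ and $T_n=T(W^{B_1\cdots B_n})$. Conditions
(i.1) and (t.1) always hold. For any distribution $P$ we have
$1-\max_xP(x)\leq-\ln\max_xP(x)\leq H(P)$, and therefore
\begin{equation}
\label{eq:pH}
p(W^+)\leq p(W)\leq\min\{1,H(W)\}.
\end{equation}
So (t.2) always holds with $K=16L$. If (i.2) holds too, then \eqref{eq:polar}
follows from Markov's inequality, and Lemma~\ref{lem:rate} gives
\eqref{eq:scaling} (take $r=2$) and \eqref{eq:error}. The constants $C$ and
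$C_\beta$ are proportional to $K$. Our main task is thus to prove (i.2).

For distributions $P,Q$ on $\cX$, let $D(P)=L-H(P)$, and let $P\circ Q$ be the
law of $X\circ X'$ for independent $X\sim P$, $X'\sim Q$. Conditioning on either
variable shows that $H(P\circ Q)\geq\max\{H(P),H(Q)\}$. Near the two extremes
every quasigroup does much better.

\begin{proposition}
\label{prop:ends}
For every quasigroup operation $\circ$:
\begin{enumerate}
\item[(i)] If $H(P),H(Q)\leq\delta<1$, then
$H(P)+H(Q)-H(P\circ Q)\leq3\bigl(H(P)+H(Q)\bigr)/\ln(1/\delta)$.
\item[(ii)] $D(P\circ Q)\leq\sqrt{2D(P)}\,D(Q)$.
\end{enumerate}
\end{proposition}

The proof is deferred to the Appendix. Below, $h$ is the binary entropy function,
which satisfies $h(t)\leq2\sqrt t$. Constants implied by $O(\cdot)$ are absolute.

To obtain (i.2) we use the concave test functions $g_a(x)=(x(1-x))^a$, $0<a<1$,
as in~\cite{HAU}. If $I(W)=x\in(0,1)$ and $I(W^\pm)=x\pm\theta x(1-x)$, then
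\begin{equation}
\label{eq:Phi}
\frac{g_a(I(W^+))+g_a(I(W^-))}{2g_a(x)}=\Phi_a(x,\theta)
:=\frac{[(1+\theta(1-x))(1-\theta x)]^a+[(1-\theta(1-x))(1+\theta x)]^a}{2}.
\end{equation}

\begin{lemma}
\label{lem:two}
Suppose that $I(W)-I(W^{--})\geq cI(W)(1-I(W))$ for all $W$, where $0<c\leq1$.
Then (i.2) holds with $\lambda$ depending only on $c$.
\end{lemma}

\begin{proof}
Since $I(W^\pm)\in[0,1]$, both $\theta x$ and $\theta(1-x)$ are at most $1$. The
number $\Phi_{1/2}(x,\theta)$ is the Bhattacharyya coefficient of two Bernoulli
laws whose parameters differ by $\theta/2$. It is therefore at most
$\sqrt{1-\theta^2/4}$.

Let $\theta'$ be the value of $\theta$ for $W^-$. The ratio of
$I(W^-)(1-I(W^-))$ to $x(1-x)$ lies in $[1-\theta,2]$, so the hypothesis gives
$\theta+2\theta'\geq c$. Either $\theta\geq c/3$, or else $\theta'\geq c/3$ and
$g_{1/2}(I(W^-))\geq g_{1/2}(x)/2$. In both cases, two steps multiply the mean of
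$g_{1/2}$ by at most $\nu=1-\frac14(1-\sqrt{1-c^2/36})$. Hence
$E[I_n(1-I_n)]\leq\frac14\nu^{\lfloor n/2\rfloor}$, and we may take
$\lambda=\sqrt\nu$.
\end{proof}

\subsection{Special case: Simple groups}

Let $\cX$ be a group, and let $u_1*u_2=u_1u_2$. Theorem~1 of~\cite{STA} is about
the groups of prime order, which are the Abelian simple groups. Simplicity is
necessary, because the channel that reveals the coset of a normal subgroup is
unchanged by the transformation. That it is sufficient for polarization follows
from~\cite{NT}. We show that all the other simple groups polarize at a common
speed.

\begin{theorem}
\label{thm:group}
There are absolute constants $c>0$ and $\mu$ such that for every non-Abelian
finite simple group and every channel,
\begin{equation}
\label{eq:groupgain}
I(W)-I(W^{--})\geq c\,I(W)\bigl(1-I(W)\bigr),
\end{equation}
and \eqref{eq:polar}--\eqref{eq:error} hold. Here $C=O(\ln q)$, while $c_\beta$
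and $C_\beta/\ln q$ depend only on $\beta$.
\end{theorem}

The idea is that two steps of the transformation contain a random conjugation,
supplied by the inputs themselves. We then use the following statement,
conjectured by Liebeck, Nikolov and Shalev. It was proved for groups of Lie type
of bounded rank in~\cite{GPSS}, and in general by Gill, Lifshitz, Pyber and
Szab\'o~\cite{GLPS} together with Lifshitz~\cite{Lifshitz}. Only
Theorem~\ref{thm:group} depends on it.

\begin{lemma}[\cite{GLPS,Lifshitz}]
\label{lem:LNS}
There is an absolute constant $C_0$ such that if $G$ is a non-Abelian finite
simple group and $A\subset G$ has $|A|\geq2$, then $G$ is a product of at most
$C_0\ln|G|/\ln|A|$ conjugates of $A$.
\end{lemma}

Let $X\sim P$, $X'\sim Q$ and a uniform group element $\Gamma$ be independent,
and define
$$
\rho(P,Q)=H(X\Gamma X'^{-1}|\Gamma)-\tfrac12H(P)-\tfrac12H(Q).
$$
The first term is at least $\max\{H(P),H(Q)\}$. Hence
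\begin{equation}
\label{eq:rho}
|H(P)-H(Q)|\leq2\rho(P,Q),\qquad
H(X\Gamma X'^{-1}|\Gamma)\leq\min\{H(P),H(Q)\}+2\rho(P,Q).
\end{equation}
The next lemma passes from distributions to sets. The first half of its proof
adapts an argument of Green, Manners and Tao~\cite{GMT}, and the second half a
counting argument of Tao~\cite{Tao}.

\begin{lemma}
\label{lem:sets}
In any finite group, let $k>0$ and $\rho(P,Q)\leq k$. Then there are a set $A$
and a positive number $\kappa=O(k+k^{1/8})$ such that $\ln|A|\geq H(Q)-2\kappa$,
and every product of $m\geq1$ conjugates of $A$ has at most
$\exp(H(Q)+4m\kappa)$ elements.
\end{lemma}

\begin{proof}
For $x$ in the support of $P$, let $\psi(x)$ be the Kullback--Leibler divergence
of the law of $xgX'^{-1}$ from the law of $XgX'^{-1}$, averaged over all group
elements $g$. By \eqref{eq:rho},
$$
E\psi(X)=H(X\Gamma X'^{-1}|\Gamma)-H(Q)\leq2k .
$$
Put $\epsilon=\min\{1/2,\sqrt k\}$ and $S=\{x\colon\psi(x)\leq2k/\epsilon\}$.
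Then $t:=P(S)\geq1-\epsilon$. Conditioning on whether $X\in S$, and using
\eqref{eq:rho}, we get
\begin{align*}
tH(Q)+(1-t)H(X|X\notin S)&\leq H(X\Gamma X'^{-1}|\Gamma)\leq H(P)+2k\\
&\leq h(t)+t\ln|S|+(1-t)H(X|X\notin S)+2k.
\end{align*}
Thus
\begin{equation}
\label{eq:Slarge}
\ln|S|\geq H(Q)-2h(\epsilon)-4k .
\end{equation}

Mutual information is at most the average divergence from any reference law. So
every $S$-valued $Z$ that is independent of $(\Gamma,X')$ satisfies
$$
H(Z\Gamma X'^{-1}|\Gamma)-H(Q)\leq E\psi(Z)\leq2k/\epsilon .
$$
Fix $g$. For each element of $SgS^{-1}$ choose one representation $zgz'^{-1}$
with $z,z'\in S$. Let $(Z,Z')$ be uniform on the chosen pairs and independent of
$(\Gamma,X')$. Put $V=Zg\Gamma X'^{-1}$ and $V'=Z'\Gamma X'^{-1}$. Since
$VV'^{-1}=ZgZ'^{-1}$, the triple $(V,V',\Gamma)$ determines $(Z,Z',X')$. As
$g\Gamma$ is also uniform,
\begin{equation}
\label{eq:Ssmall}
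\ln|SgS^{-1}|+H(Q)\leq H(V|\Gamma)+H(V'|\Gamma)\leq2H(Q)+4k/\epsilon .
\end{equation}
Define $M$ by $\ln M=4k/\epsilon+2h(\epsilon)+4k=O(k+k^{1/4})$. By
\eqref{eq:Slarge} and \eqref{eq:Ssmall},
$$
\bigl|\ln|S|-H(Q)\bigr|\leq\ln M,\qquad |SgS^{-1}|\leq M|S|\quad\text{for all }g.
$$

Let $r(x)\leq|S|$ be the number of pairs $(a,b)\in S^2$ with $a^{-1}b=x$. The
equation $a^{-1}b=a'^{-1}b'$ is equivalent to $a'a^{-1}=b'b^{-1}$, so the
Cauchy--Schwarz inequality gives $\sum_xr(x)^2\geq|S|^4/|SS^{-1}|\geq|S|^3/M$.
With $\tau=\sqrt{1-1/M}$, this reads
$$
\sum_xr(x)\bigl(1-r(x)/|S|\bigr)\leq\tau^2|S|^2 .
$$
Let $A=\{x\colon r(x)\geq(1-\tau)|S|\}$. Then $\sum_{x\notin A}r(x)\leq\tau|S|^2$,
and so $|A|\geq(1-\tau)|S|$. Put $\kappa=-\ln(1-\tau)=\ln M+\ln(1+\tau)$. We have
$\ln M\leq\kappa\leq\ln M+\sqrt{\ln M}$, which gives the claims on $\kappa$ and
on $|A|$.

A product of $m$ conjugates of $A$ has the form $F=g_0Ag_1\cdots Ag_m$. For each
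$z\in SFS^{-1}$ fix a representation
$z=b_0g_0x_1g_1\cdots x_mg_ma_{m+1}^{-1}$ with $b_0,a_{m+1}\in S$ and $x_i\in A$.
There are at least $(e^{-\kappa}|S|)^m$ ways to write all the $x_i$ as
$a_i^{-1}b_i$ with $a_i,b_i\in S$. Each way gives a tuple
$$
\bigl(b_ig_ia_{i+1}^{-1}\bigr)_{i=0}^m\in Sg_0S^{-1}\times\dots\times Sg_mS^{-1}.
$$
The tuple determines its product $z$, and then $a_1,b_1,a_2,b_2,\dots$ in turn.
Therefore
$$
|F|\leq\frac{(M|S|)^{m+1}}{(e^{-\kappa}|S|)^m}\leq e^{(2m+1)\kappa}|S|
\leq e^{H(Q)+4m\kappa}. \qedhere
$$
\end{proof}

\begin{proposition}
\label{prop:skew}
In a non-Abelian finite simple group, $H(Q)D(Q)/L=O(\rho(P,Q))$ for all $P,Q$.
\end{proposition}

\begin{proof}
Write $\rho=\rho(P,Q)$, and take $A$ and $\kappa$ from Lemma~\ref{lem:sets} for
some $k>\rho$. If $H(Q)\leq4\kappa$, then $H(Q)D(Q)/L\leq4\kappa$. Otherwise
$\ln|A|\geq H(Q)/2>0$. By Lemma~\ref{lem:LNS} the group is then a product of
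$m\leq2C_0L/H(Q)$ conjugates of $A$, so that
$D(Q)\leq4m\kappa\leq8C_0L\kappa/H(Q)$. Letting $k\downarrow\rho$, we obtain
$$
H(Q)D(Q)/L=O(\rho+\rho^{1/8}).
$$

This proves the claim unless $\rho$ is below an absolute constant, which we may
choose as small as we like. Note that $\min\{H(Q),D(Q)\}\leq2H(Q)D(Q)/L$. By
\eqref{eq:rho} we may therefore assume that either $H(P),H(Q)\leq e^{-12}$ or
$D(P),D(Q)\leq e^{-12}$. Apply Proposition~\ref{prop:ends} to each of the
operations $(x,x')\mapsto xgx'^{-1}$. In the first case
$H(X\Gamma X'^{-1}|\Gamma)\geq\frac34(H(P)+H(Q))$, so $\rho\geq H(Q)/4$. In the
second case $H(X\Gamma X'^{-1}|\Gamma)\geq L-D(Q)/4$, so $\rho\geq D(Q)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Here $x\circ x'=xx'^{-1}$. In terms of four independent uses of $W$, the input of
$W^{--}$ is
$$
(X_1X_2^{-1})(X_3X_4^{-1})^{-1}=X_1\Gamma X_3^{-1},\qquad\Gamma=X_2^{-1}X_4 .
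$$
The element $\Gamma$ is uniform and independent of $(X_1,Y_1,X_3,Y_3)$. Revealing
$X_2$ and $X_4$ to the receiver gives
$$
H(W^{--})-H(W)\geq E\,\rho(P,Q),
$$
where $P$ and $Q$ are the posteriors of $X_1$ given $Y_1$ and of $X_3$ given
$Y_3$. Put $\xi=H(P)/L$ and $\xi'=H(Q)/L$. By Proposition~\ref{prop:skew} and
\eqref{eq:rho},
$$
\xi(1-\xi')\leq\xi'(1-\xi')+|\xi-\xi'|=O\bigl(\rho(P,Q)/L\bigr).
$$
Since $\xi$ and $\xi'$ are independent, the left side has mean $(1-I(W))I(W)$.
This proves \eqref{eq:groupgain}. The rest follows from Lemma~\ref{lem:two} and
from Lemma~\ref{lem:rate} with $K=16L$.
\end{proof}

\subsection{Arbitrary input alphabet sizes}

We now come to the main result.

\begin{theorem}
\label{thm:main}
There are absolute constants $q_0$ and $C_1$ such that for every integer
$q\geq q_0$ some quasigroup of order $q$ has the following properties.
\begin{enumerate}
\item[(a)] For every channel $W$,
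$$
I(W)-I(W^-)\geq\Bigl(1-\frac{C_1}{\ln\ln q}\Bigr)I(W)\bigl(1-I(W)\bigr).
$$
\item[(b)] For every channel and every $N=2^n$, the bounds
\eqref{eq:polar}--\eqref{eq:error} hold with $\mu=3.75$, with an absolute
constant $C$, and with $C_\beta,c_\beta$ depending only on $\beta$.
\end{enumerate}
The proportion of quasigroups on $\cX$ that have these properties tends to $1$ as
$q\to\infty$.
\end{theorem}

The operation must be fixed before the channel, whose output alphabet may be
arbitrarily large. We reduce the problem to three conditions on the table of
$\circ$. The correspondence between $*$ and $\circ$ is a bijection on Latin
squares, so we may choose $\circ$ at random.

\begin{lemma}
\label{lem:latin}
With probability tending to $1$ as $q\to\infty$, a uniformly random quasigroup
operation $\circ$ on $\cX$ satisfies the following.
\begin{itemize}
\item[] (q.1) Take any two partitions of $\cX$. Let $X_1,X_2$ be independent and
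uniform, and let $A_i$ be the class of the $i$th partition that contains $X_i$.
Then
$$
H(X_1\circ X_2|A_1,A_2)\geq E\ln\min\{q,|A_1||A_2|\}-4 .
$$
\item[] (q.2) Take any sets $A_x,A'_x\subset\cX$, $x\in\cX$, of size at most
$q^{1/3}$. Then at most $18q^2/L$ pairs $(x,x')$ satisfy $x\circ x'=a\circ a'$
for some $(a,a')\in A_x\times A'_{x'}$ other than $(x,x')$.
\item[] (q.3) For all $A,A',A''\subset\cX$, the number of $(a,a')\in A\times A'$
with $a\circ a'\in A''$ is within $q^{8/5}$ of $|A||A'||A''|/q$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at least $(q!)^{2q}q^{-q^2}\geq(q/e^2)^{q^2}$ Latin squares of order
$q$~\cite[Chapter~17]{vLW}. For (q.1) and (q.2) we count all $q\times q$ tables
that violate the condition, whether Latin or not.

Two partitions cut the table into blocks. Consider a block with $m$ cells, and
let $\hat H$ be the empirical entropy of its entries. A type class has at most
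$e^{m\hat H}$ members. So the sum of $e^{-m\hat H}$ over all fillings of the
block is at most the number of types, which is
$$
\binom{m+q-1}{m}\leq\Bigl(\frac{2eq}{\min\{q,m\}}\Bigr)^m .
$$
Multiplying over the blocks, we get
$$
\sum_{\text{tables}}\exp\Bigl(q^2\bigl[E\ln\min\{q,|A_1||A_2|\}
-H(X_1\circ X_2|A_1,A_2)\bigr]\Bigr)\leq(2eq)^{q^2}.
$$
Hence at most $(2q/e^3)^{q^2}$ tables violate (q.1) for the given partitions.
There are at most $q^{2q}$ pairs of partitions, so (q.1) fails with probability
at most $q^{2q}(2/e)^{q^2}$.

Next fix the sets in (q.2), and consider a table that violates the condition.
From each of the cells $(x,x')$ in question, draw an arrow to one other cell of
$A_x\times A'_{x'}$ with the same entry. The directed cycles are disjoint and
have length at least two. Deleting one arrow from each leaves $m\geq9q^2/L$
arrows and no cycle. The table is determined by the set of tails of these arrows,
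by their heads, and by the entries of the cells that are not tails. For a given
set of tails there are at most $q^{2m/3}q^{q^2-m}\leq(q/e^3)^{q^2}$
possibilities, so again there are at most $(2q/e^3)^{q^2}$ tables. The sets can
be chosen in at most $(q+1)^{2q^{4/3}}=e^{o(q^2)}$ ways, so (q.2) also fails with
vanishing probability.

Finally, Kwan and Sudakov~\cite{KS} proved that, with probability tending to $1$,
all the deviations in (q.3) are $O(\sqrt{|A||A'||A''|}\,\ln q+q\ln^2q)$. This is
$O(q^{3/2}\ln q)$.
\end{proof}

\begin{lemma}
\label{lem:list}
If (q.2) holds, then every channel satisfies $p(W^+)\leq(6H(W)+18)/L$, and (t.2)
holds with $K=384$.
\end{lemma}

\begin{proof}
Let $\cL(y)=\{x\colon\Pr(X=x|Y=y)\geq q^{-1/3}\}$. This list has size at most
$q^{1/3}$, and $\Pr(X\notin\cL(Y))\leq3H(W)/L$ by Markov's inequality. Decode
$W^+$ by looking for a unique pair $(a,a')\in\cL(Y_1)\times\cL(Y_2)$ with
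$a\circ a'=U_1$.

Write $Y_i=\phi(X_i,\Omega_i)$ with $X_1,X_2,\Omega_1,\Omega_2$ independent.
Given $\Omega_1$ and $\Omega_2$, apply (q.2) to the sets
$A_x=\cL(\phi(x,\Omega_1))$ and $A'_x=\cL(\phi(x,\Omega_2))$. It shows that a
wrong pair is present with probability at most $18/L$, which proves the first
claim. Together with \eqref{eq:pH}, this gives
$$
p(W^+)^2\leq(6H(W)+18)\min\{1,H(W)\}/L\leq24(1-I(W)).
$$
Now use $T(W^+)^4\leq16p(W^+)^2$.
\end{proof}

We also need one numerical inequality, proved in the Appendix.

\begin{lemma}
\label{lem:num}
$\Phi_{2/3}(x,1)\leq0.8312$ for all $x\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be large, and assume (q.1)--(q.3). Write $H,D,I$ for $H(W),D(W),I(W)$.
Let $P$ and $Q$ be the posteriors of $X_1$ given $Y_1$ and of $X_2$ given $Y_2$.
They are independent, and $H(W^-)=E\,H(P\circ Q)$. The quantity $I-I(W^-)$ equals
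both $(H-H(W^+))/L$ and $(D-D(W^-))/L$. So part (a) follows from either one of
\begin{equation}
\label{eq:suffice}
H(W^+)=O(H/\ln L),\qquad D(W^-)=O(D/\ln L).
\end{equation}
We prove (a) directly in the first case below, and through \eqref{eq:suffice} in
the others.

\emph{Case 1: $H,D\geq\sqrt L$.} The strong functional representation lemma of Li
and El Gamal~\cite{LE} states that $Y=\phi(X,\Omega)$ for some $\Omega$
independent of $X$, with $I(X;\Omega|Y)\leq\log_2(I(X;Y)+1)+4$ when information
is measured in bits. Thus $I(X;Y,\Omega)\leq D+O(\ln L)$.

Use independent copies $\Omega_1,\Omega_2$ for the two channel uses. Given
$\Omega_i$, the map $\phi(\cdot,\Omega_i)$ partitions $\cX$, and $Y_i$ reveals
exactly the class $A_i$ that contains $X_i$. The variables
$\xi_i=1-(\ln|A_i|)/L$ are independent, lie in $[0,1]$, and have mean
$I(X;Y,\Omega)/L$. Reveal $\Omega_1,\Omega_2$ to the receiver and apply (q.1):
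$$
I(W^-)\leq E\max\{\xi_1+\xi_2-1,0\}+\frac4L\leq E[\xi_1\xi_2]+\frac4L
\leq I^2+O\Bigl(\frac{\ln L}{L}\Bigr).
$$
Since $I(1-I)\geq1/(2\sqrt L)$, this gives (a).

\emph{Case 2: $L^{-1/4}\leq H\leq\sqrt L$.} Let $\cE$ be the error event of the
maximum-likelihood decoder for $W^+$. By Lemma~\ref{lem:list},
$p:=\Pr(\cE)=O(L^{-1/2})$. The variables $\imath_1=-\ln P(X_1)$ and
$\imath_2=-\ln Q(X_2)$ are independent and nonnegative, with mean $H$. Let $J=0$
outside $\cE$, and on $\cE$ let $J\in\{1,2\}$ be an index of the smaller
$\imath_j$.

If $J=0$, the output of $W^+$ determines its input. In any case, the output
together with either $X_j$ determines the input. Bounding entropy by cross
entropy, we obtain
$$
H(W^+)\leq H(J)+\sum_{j=1}^2\Pr(J=j)H(X_j|Y_j,J=j)
\leq h(p)+p+E[\min\{\imath_1,\imath_2\};\cE].
$$
By the Cauchy--Schwarz inequality the last term is at most
$\sqrt{p\,E[\imath_1\imath_2]}=\sqrt p\,H$. Hence $H(W^+)=O(L^{-1/4}\ln L)H$.

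\emph{Case 3: $H\leq L^{-1/4}$.} We have $H(W^+)=E[H(P)+H(Q)-H(P\circ Q)]$, and
the expression in brackets is at most $\min\{H(P),H(Q)\}$. Let $\delta=L^{-1/8}$.
Each of $H(P)$ and $H(Q)$ exceeds $\delta$ with probability at most $\delta$. By
independence, these two events contribute at most $2\delta H$. Outside them
Proposition~\ref{prop:ends}(i) applies. Thus $H(W^+)\leq2\delta H+48H/\ln L$.

\emph{Case 4: $L^{-1/4}\leq D\leq\sqrt L$.} Write $P=(1-\omega)P_0+\omega P_1$,
where $P_1$ is $P$ conditioned on $\{x\colon qP(x)>q^{1/10}\}$ and $P_0$ is $P$
conditioned on the complement. Write $Q=(1-\omega')Q_0+\omega'Q_1$ in the same
way. Terms of weight zero are omitted below. With $f=qP$, the divergence $D(P)$
is the average of the nonnegative function $f\ln f-f+1$. Hence
$D(P)\geq\omega(L/10-1)$, and so
$$
\omega\leq20D(P)/L,\qquad\omega'\leq20D(Q)/L .
$$
Also $(1-\omega')D(Q_0)\leq D(Q)+h(\omega')\leq D(Q)+1$. By convexity,
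\begin{equation}
\label{eq:split}
D(P\circ Q)\leq\omega'D(P)+\omega(D(Q)+1)+(1-\omega)(1-\omega')D(P_0\circ Q_0).
\end{equation}

Let $v$ be the total variation distance of $P_0\circ Q_0$ from the uniform law.
The functions $q^{9/10}(1-\omega)P_0$ and $q^{9/10}(1-\omega')Q_0$ take values in
$[0,1]$, so they are convex combinations of indicator functions. Therefore (q.3)
gives
$$
(1-\omega)(1-\omega')\,v\leq q^{-9/5}q^{8/5}=q^{-1/5}.
$$
Since $t\ln t\leq(L+1)(t-1)$ for $1\leq t\leq q$, we have
$D(P_0\circ Q_0)\leq(L+1)v$. Taking expectations in \eqref{eq:split},
$$
D(W^-)\leq20D(2D+1)/L+(L+1)q^{-1/5}=O(L^{-1/2})D .
$$

\emph{Case 5: $D\leq L^{-1/4}$.} Proposition~\ref{prop:ends}(ii) and Jensen's
inequality give $D(W^-)\leq\sqrt{2D}\,D=O(L^{-1/8})D$. This completes the proof
of (a).

For (b), let $\lambda=0.83122$. Then $\lambda<2^{-1/3.75}=0.831237\dots$. The
function $\Phi_{2/3}$ is continuous on $[0,1]^2$. So by Lemma~\ref{lem:num} there
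is an absolute $\theta_0<1$ with $\Phi_{2/3}(x,\theta_0)\leq\lambda$ for all $x$.
For large $q$, part (a) shows that every channel has $\theta\geq\theta_0$ in
\eqref{eq:Phi}. Since $g_{2/3}$ is concave, the left side of \eqref{eq:Phi} is
nonincreasing in $\theta$. Hence
$$
E[I_n(1-I_n)]\leq E\,g_{2/3}(I_n)\leq\lambda^n,
$$
which is (i.2). By Lemma~\ref{lem:list}, Lemma~\ref{lem:rate} applies with
$K=384$.
\end{proof}

\section{Complementary Remarks}

\subsection{Small alphabets}

For every $q$, \c Sa\c so\u glu~\cite{Sasoglu} gives a quasigroup for which
$I(W)-I(W^-)$ is bounded away from zero over all channels with
$I(W)\in(\delta,1-\delta)$, for each $\delta>0$. The arguments in Cases 3 and~5
apply to every quasigroup. They show that $H(W^+)\leq H(W)/2$ when $H(W)$ is
small enough, and that $D(W^-)\leq D(W)/2$ when $D(W)$ is small enough. So this
quasigroup satisfies \eqref{eq:gain} with some $\alpha(q)>0$, and
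Lemma~\ref{lem:two} applies to it.

Use it for the finitely many $q<q_0$, and Theorem~\ref{thm:main} for the rest. It
follows that \emph{for every $q\geq2$ there is a fixed operation satisfying
\eqref{eq:polar}--\eqref{eq:error}, with $\mu$, $C$, $C_\beta$ and $c_\beta$
independent of $q$.}

\subsection{Additive operations}

No such statement is possible with modular addition, or with the linear kernels
over finite fields of~\cite{MT}, however the multiplier is chosen. The noise used
below is suggested by the sets with small sums of dilates constructed by Konyagin
and \L aba~\cite{KL}.

\begin{proposition}
Let $\cX$ be an Abelian group of sufficiently large order $q$, let $\gamma$ be an
automorphism of $\cX$, and let $u_1*u_2=u_1+\gamma u_2$. There is a channel such
that, for every $n\leq\sqrt{\ln q}/100$, at least nine tenths of the channels
$W^\bs$, $\bs\in\{+,-\}^n$, satisfy $0.48\leq I(W^\bs)\leq0.7$.
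\end{proposition}

\begin{proof}
Put $\sigma=-\gamma$ and $d=\lceil\sqrt L\rceil$. Let $V$ be uniform on a set
$G+\{0,g,\dots,(m-1)g\}$, where $G$ is a subgroup and $m$ is at most the order of
$g$ modulo $G$. With independent copies $V_j$ of $V$, put
$f(k)=H(\sum_{0\leq j<k}\sigma^jV_j)$.

We can pass from $\{0\}$ to $\cX$ through sets of this form, by increasing $m$ one
unit at a time and choosing a new $g$ whenever the set becomes a subgroup. One
such move increases $f(d)$ by at most $d\ln2$. To see this, reveal which of the
$V_j$ lie in the added coset. Each $V_j$ is then either a copy of the old $V$ or
uniform on a coset of $G$, and the uniform variable on $G$ is an independent
summand of the old $V$. We may thus choose $V$ with $L/2\leq f(d)\leq L/2+d$. Let
$W$ add the noise $\sum_{j<d}\sigma^jV_j$ to its input. Then $I(W)\leq1/2$.

For independent variables, Kaimanovich and Vershik~\cite{KV} proved
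$$
H(Z_1+Z_2+Z_3)-H(Z_1+Z_2)\leq H(Z_2+Z_3)-H(Z_2).
$$
This shows that $f$ is concave, so $f(d+n)\leq(1+n/d)f(d)$. A sum of $N$ copies
of $V$ takes at most $Nm|G|$ values, so its entropy is at most $H(V)+\ln N$. By
the same inequality, replacing one $V_j$ by such a sum increases the entropy of
the total by at most $\ln N$.

The input of $W^\bs$ is a sum of terms $\sigma^{j(i)}X_i$, $0\leq j(i)\leq n$,
over some of the $N$ channel uses. The receiver can form the same sum of the
$Y_i$. In the resulting noise, each $\sigma^j$ with $j<d+n$ is applied to at most
$N$ independent copies of $V$. Adding further independent terms cannot lower the
entropy, so
$$
H(W^\bs)\leq(1+n/d)(L/2+d)+(d+n)\,n\ln2\leq0.52L
$$
for large $q$. All the $I(W^\bs)$ are thus at least $0.48$, while their mean is
at most $1/2$. By Markov's inequality, at most a fraction $0.02/0.22$ of them
exceed $0.7$.
\end{proof}

\subsection{How far the bounds can be improved}

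If $W$ is a $q$-ary erasure channel, then under every quasigroup $W^-$ and $W^+$
are equivalent to erasure channels, and $I(W^-)=I(W)^2$. So \eqref{eq:gain} fails
for every $\alpha>1$. With Theorem~\ref{thm:main}(a), this shows that the best
constant in \eqref{eq:gain}, maximized over the quasigroups of order $q$, tends
to exactly $1$.

The same example shows that no quasigroup has a worst-case scaling exponent below
that of the binary erasure channel, which is numerically $3.627$~\cite{HAU}. We
have not closed the gap between this value and $3.75$. The number $3.75$ comes
from the choice of the test function $g_{2/3}$.

We have made no effort to reduce $q_0$, and we do not know an explicit family of
operations with $\alpha\to1$. Once a table is fixed, encoding takes $O(N\log N)$
table lookups and successive cancellation decoding takes $O(q^2N\log N)$
arithmetic operations.

\appendix

\subsection{Proof of Proposition~\ref{prop:ends}}

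Part (i) follows an argument given for Abelian groups in~\cite{GMT}. Let
$X\sim P$ and $X'\sim Q$ be independent, and let $U=X\circ X'$. The quantity to
be bounded is $H(X,X'|U)$. Let $a$ and $a'$ be most likely values of $X$ and
$X'$, and put $t=1-P(a)$ and $t'=1-Q(a')$. Then $t\leq H(P)\leq\delta$, so
$H(P)\geq h(t)\geq t\ln(1/\delta)$. The same holds for $t'$ and $Q$. It therefore
suffices to show that $H(X,X'|U)\leq3(t+t')$.

Let $J$ be the indicator of the event $\{X\neq a,\ X'\neq a'\}$. When $J=0$, the
value of $U$ leaves at most two possibilities for $(X,X')$, and only one if
$U=a\circ a'$. Moreover $\Pr(U\neq a\circ a')\leq t+t'$. When $J=1$, we use that
$X$ and $U$ determine $X'$, and that $tH(X|X\neq a)\leq H(P)\leq1$. Thus
$$
H(X,X'|U)\leq H(J)+H(X,X'|U,J)\leq h(tt')+(t+t')\ln2+t' .
$$
Since $h(tt')\leq2\sqrt{tt'}\leq t+t'$, part (i) follows.

For (ii), consider the channel $x'\mapsto X\circ x'$. It maps the uniform law to
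itself, and each of its rows is a rearrangement of $P$. By Pinsker's inequality,
any two rows are within total variation distance $\sqrt{2D(P)}$. A channel
contracts Kullback--Leibler divergence by a factor no larger than the greatest
total variation distance between two of its rows~\cite{Cohen}. Applying this to
$Q$ and the uniform law proves (ii).

\subsection{Proof of Lemma~\ref{lem:num}}

Let $a=(x(1+x))^{2/3}$, $b=((1-x)(2-x))^{2/3}$ and $s=1.6624$. We must show that
$a+b\leq s$. In view of the identity
$$
a^3+b^3+3sab-s^3=(a+b-s)(a^2-ab+b^2+as+bs+s^2),
$$
it suffices to show that $a^3+b^3+3sab\leq s^3$. Put $t=x(1-x)$ and
$w=t(2+t)\in[0,9/16]$. The numbers $x(1+x)$ and $(1-x)(2-x)$ have sum $2-2t$ and
product $w$. Since $t=\sqrt{1+w}-1$,
$$
a^3+b^3+3sab=\varphi(w):=20+2w-16\sqrt{1+w}+3sw^{2/3}.
$$
We have $\varphi''(w)=4(1+w)^{-3/2}-\frac23sw^{-4/3}$. The function
$w^{4/3}(1+w)^{-3/2}$ increases on $[0,9/16]$, and at $9/16$ it is below
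$0.24<s/6$. So $\varphi$ is concave on this interval. At
$w_0=0.656^3=0.282300416$ one computes
$$
\varphi(w_0)<4.5926,\qquad0<\varphi'(w_0)<0.0036 .
$$
The tangent at $w_0$ gives $\varphi(w)<4.5926+0.0036\cdot0.281<4.594<s^3$.

\end{document}
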